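\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HR}{\mathbf H^{k}_{\mathbb R}}
\newcommand{\HC}{\mathbf H^{k}_{\mathbb C}}
\newcommand{\HdR}{\mathbf H^{2}_{\mathbb R}}
\newcommand{\HdC}{\mathbf H^{2}_{\mathbb C}}
\newcommand{\td}{{\tt d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{The optimal range of angles for bending Fuchsian
representations in PU(2,1)}
\author{Claude}
\date{Autonomous unpublished manuscript}

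\begin{document}
\maketitle

\begin{abstract}
We study representations in PU(2,1) obtained by bending a punctured
hyperbolic surface along an ideal triangulation. Assign a number in
$[-\pi/4,\pi/4]$ to each triangle, and bend along each edge by the
difference of the two adjacent numbers. We prove that the resulting
representation is discrete and faithful, whatever the shear
coordinates. In genus $g$ with $n$ punctures this gives $4g-5+2n$
bending parameters, where a theorem of Will gives one. If the dual
graph is 3-edge-connected and the surface is not the 3-punctured
sphere, we prove that no other system of angles has this property.
Discreteness follows from a sharp bi-Lipschitz estimate, which holds
for arbitrary laminations and in every dimension. In particular it
applies to closed surfaces and to real hyperbolic lattices in
PU($k$,1).
\end{abstract}

{\small Key words: complex hyperbolic geometry, bending, discrete
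groups, shear coordinates.}

{\small AMS classification 22E40, 51M10, 32M15}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be an oriented surface of finite type with
$\chi(\Sigma)<0$. A basic open problem in complex hyperbolic geometry
is to decide which representations of $\pi_1(\Sigma)$ in PU(2,1) are
discrete and faithful. The simplest examples include the
\textit{$\R$-Fuchsian} ones, which preserve a totally real plane
$\HdR\subset\HdC$. The real planes containing a given geodesic form a
circle, so an $\R$-Fuchsian representation can be deformed by
\textit{bending} $\HdR$ along an invariant family of disjoint
geodesics. The question is how far one can bend.

For closed surfaces, Apanasov \cite{Apa} proved that small bendings
along simple closed geodesics are discrete and faithful. Parker and
Platis \cite{PP} constructed fundamental domains for the
representations close to an $\R$-Fuchsian one, and Platis \cite{Pla}
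used this to study small quakebends along laminations. Bending along
totally geodesic hypersurfaces in higher dimension is treated by
Johnson and Millson \cite{JM}; see \cite{BPW} for deformations of
cusped lattices in SU($k$,1). In these discreteness results the
admissible angles depend on the hyperbolic structure which is bent.

For punctured surfaces, Will \cite{Wi2} found a range of angles which
is independent of the hyperbolic structure, extending his work
\cite{Wi1} on the punctured torus. He takes a \textit{bipartite} ideal
triangulation, with black and white faces, and a \textit{regular}
bending, which has the same angle from every white face to every
adjacent black face. If this angle is in $[-\pi/2,\pi/2]$, then the
representation is discrete and faithful for all shear coordinates.
For the 3-punctured sphere with unipotent boundary holonomy, Parker
and Will \cite{PW} later enlarged the interval. We know of no
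improvement of Will's theorem for other surfaces.

This article has three aims.
\begin{enumerate}
\item We give a criterion for discreteness, with a sharp bound on the
  distortion of distances, for bending along any lamination in any
  dimension (Theorem \ref{embedding}).
\item We remove the bipartiteness and regularity assumptions from
  Will's theorem, and replace his interval by a polytope (Theorem
  \ref{discrete}).
\item We show, under a connectivity assumption, that this polytope is
  exactly the set of angles for which the theorem is true (Theorem
  \ref{optimal}).
\end{enumerate}

We begin with the general statement. Let $k\geq2$ and let $\lambda$ be
a lamination of $\HR$ by hyperplanes. A \textit{potential} is a
bounded real function $f$ on the set of components of
$\HR\setminus\lambda$. Bending by the increments of $f$ defines a map
$\Phi_f:\HR\to\HC$. If a group $\Gamma$ of isometries of $\HR$
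preserves $\lambda$ and $f$, then $\Phi_f$ is equivariant for a
representation $\rho_f:\Gamma\to{\rm PU}(k,1)$. The definitions are in
section \ref{defs}.

\begin{theo}[\textbf{Embedding Theorem}]\label{embedding}
Let $f$ be a potential on a lamination $\lambda$ of $\HR$.
\begin{enumerate}
\item If $|f|\leq\alpha<\pi/4$, then for all $x,y\in\HR$,
\begin{equation}\label{bilip}
\sqrt{\cos2\alpha}\;d(x,y)\leq d(\Phi_f(x),\Phi_f(y))\leq d(x,y).
\end{equation}
\item Let $\Gamma$ be a non-elementary, torsion-free, discrete group
  of isometries of $\HR$ preserving $\lambda$ and $f$. If
  $|f|\leq\pi/4$, then $\rho_f$ is discrete and faithful.
\end{enumerate}
\end{theo}

There is no assumption on the distance between the leaves, and the
total variation of $f$ along a short segment may be arbitrarily large.
This contrasts with criteria for pleated planes in $\mathbf H^3_\R$
such as the one in \cite{BCY}, which bound the amount of bending along
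segments of given length.

Now let $\Sigma$ have genus $g$ and $n>0$ punctures $x_1,\dots,x_n$,
and let $c_j$ be a loop around $x_j$. Let $T$ be any ideal
triangulation of $\Sigma$, with dual graph $T^*$. The data for bending
along $T$ are
\begin{itemize}
\item \textit{shear coordinates}, that is a function $\td$ from the
  edges of $T$ to $\R_{>0}$;
\item a \textit{system of angles}, that is a function $\theta$ from
  the oriented edges of $T^*$ to $\R/2\pi\Z$ which changes sign when
  the orientation is reversed.
\end{itemize}
They define a representation
$\rho_{\td,\theta}:\pi_1(\Sigma)\to{\rm PU}(2,1)$, and $\rho_{\td,0}$
is $\R$-Fuchsian. For bipartite $T$ these are the representations of
\cite{Wi2}. As there, $\td$ is called \textit{balanced at $x_j$} if
the product of its values on the edges successively crossed by $c_j$
is $1$.

A real function $f$ on the faces of $T$ gives a system of angles
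$\delta f$, whose value on an edge from $\Delta$ to $\Delta'$ is
$f(\Delta')-f(\Delta)$. Put $\osc f=\max f-\min f$, and write $\ell$
for the translation length.

\begin{theo}[\textbf{Discreteness Theorem}]\label{discrete}
Let $T$ be any ideal triangulation of $\Sigma$, let $\td$ be any shear
coordinates, and let $f$ be a function on the faces of $T$ with
$\omega=\osc f<\pi$. Put $\rho=\rho_{\td,\delta f}$.
\begin{enumerate}
\item The isometry $\rho(c_j)$ is unipotent parabolic if $\td$ is
  balanced at $x_j$, and loxodromic otherwise.
\item If $f$ is not constant, then $\rho$ preserves no proper totally
  geodesic subspace of $\HdC$.
\item If $\omega\leq\pi/2$, then $\rho$ is discrete and faithful.
\item If $\omega<\pi/2$, then $\rho$ is geometrically finite, only
  peripheral elements can have parabolic image, and for all
  $\gamma\in\pi_1(\Sigma)$,
\begin{equation}\label{lengths}
\sqrt{\cos\omega}\;\ell(\rho_{\td,0}(\gamma))\leq\ell(\rho(\gamma))
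\leq\ell(\rho_{\td,0}(\gamma)).
\end{equation}
\end{enumerate}
\end{theo}

The Discreteness Theorem of \cite{Wi2} is the case of parts 1--3 in
which $T$ is bipartite and $f$ is constant on each colour. Part 4 has
no counterpart there.

Our last result is a converse. A graph is \textit{3-edge-connected} if
it stays connected when at most two edges are removed. The dual graph
of every simplicial triangulation has this property, and every
$\Sigma$ has an ideal triangulation whose dual graph has it (section
\ref{hypotheses}).

\begin{theo}[\textbf{Optimality Theorem}]\label{optimal}
Assume that $T^*$ is 3-edge-connected and that $\Sigma$ is not the
3-punctured sphere. For a system of angles $\theta$, the following are
equivalent.
\begin{enumerate}
\item[(a)] For every $\td$, the representation $\rho_{\td,\theta}$ is
  discrete and faithful.
\item[(b)] For every $\td$, no homotopically non-trivial simple closed
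  curve has elliptic image under $\rho_{\td,\theta}$.
\item[(c)] $\theta=\delta f$ for a function $f$ with
  $\osc f\leq\pi/2$.
\end{enumerate}
Moreover, for every $f$ with $\omega=\osc f<\pi/2$, the constant
$\sqrt{\cos\omega}$ is the largest one for which \eqref{lengths} holds
for all $\td$ and $\gamma$.
\end{theo}

In particular, no bound on the individual angles can replace condition
(c). Under these assumptions, bending a single edge by an arbitrarily
small non-zero angle produces elliptic elements for suitable shears.

Here is an outline of the proofs. We use the \textit{spinal
$\R$-surfaces} of \cite{Wi1,Wi2}, which are the flat \textit{packs} of
\cite{PP}. They are the preimages of geodesics, or here of
hyperplanes, under the projection onto the real subspace. Will's key
step is a trace computation showing that three of them, placed at a
common angle along the sides of a triangle, are disjoint. We keep his
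idea of using a common angle, but let the angle depend on the
triangle. We then sweep out the region between two spinal
$\R$-surfaces by the flow of a Killing field. Comparing this flow with
a real one gives a Lipschitz map from $\HC$ to $\HR$ which undoes the
bending, and \eqref{bilip} follows. For Theorem \ref{optimal}, we let
the shears degenerate along a cycle of $T^*$ until only two triangles
contribute to its holonomy. The characteristic polynomial of the limit
can then be factored explicitly.

The triangulation has $4g-4+2n$ faces. Modulo constants, the functions
with $\osc f\leq\pi/2$ therefore form a compact convex polytope
$\mathcal P_T$ of dimension $4g-5+2n$. Taking $\td$ balanced at every
puncture, we obtain a family of dimension $10g-11+4n$ of pairwise
non-conjugate discrete and faithful representations with unipotent
boundary holonomy (Corollary \ref{teich}). The family of \cite{Wi2}
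has dimension $6g-5+2n$, which is smaller as soon as
$\chi(\Sigma)\leq-2$.

Section \ref{background} contains background and two lemmas. Theorems
\ref{embedding}, \ref{discrete} and \ref{optimal} are proved in
sections \ref{secembed}, \ref{secdiscrete} and \ref{secoptimal}.
Section \ref{remarks} gives consequences for Teichm\"uller space and
for closed manifolds, and discusses the hypotheses.

\section{The complex hyperbolic space\label{background}}

A general reference is \cite{Go}.

\subsection{$\HC$ and its isometries}

Write $v\cdot w$ for the bilinear form of $\R^{k,1}$ and for its
$\C$-bilinear extension to $\C^{k+1}$. Put
$\la v,w\ra=v\cdot\bar w$. The space $\HC$ is the set of complex lines
$[v]$ with $\la v,v\ra<0$, with the metric
\begin{equation}\label{metric}
ds^2=\frac{|\la dv,v\ra|^2-\la dv,dv\ra\la v,v\ra}{\la v,v\ra^2}.
\end{equation}
The future sheet $\HR$ of the hyperboloid $x\cdot x=-1$ embeds in
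$\HC$ as a totally geodesic subspace of curvature $-1$. Our distances
are half those of \cite{Wi2}. The isometry group ${\rm O}^+(k,1)$ of
$\HR$ embeds in PU($k$,1). For $x\in\HR$, the real subspace
$x^\perp=T_x\HR$ is Euclidean, and we write $|\cdot|$ for its norm.
For $Y\in\mathfrak u(k,1)$ we denote by $Y_p$ the value at $p\in\HC$
of the associated Killing field.

We call an isometry \textit{elliptic} if it fixes a point of $\HC$. A
discrete and faithful representation of a torsion-free group maps no
non-trivial element to an elliptic one. The translation length
$\ell(M)=\lim_m d(p,M^mp)/m$ of $M\in{\rm U}(k,1)$ is the logarithm
of its spectral radius. A non-elliptic isometry is \textit{loxodromic}
if $\ell>0$ and \textit{parabolic} if $\ell=0$.

A matrix $M\in{\rm U}(2,1)$ of trace $\tau$ has characteristic
polynomial
\begin{equation}\label{charpoly}
\zeta^3-\tau\zeta^2+(\det M)\,\bar\tau\,\zeta-\det M,
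\end{equation}
and its spectrum is invariant under $\zeta\mapsto1/\bar\zeta$. It is
\textit{regular elliptic} if it has three distinct eigenvalues of
modulus $1$. Regular elliptic matrices are elliptic, and they form an
open subset of U(2,1).

\subsection{The projection onto $\HR$}

Every point of $\HC$ has a unique \textit{normal lift}
$$v=x+iy,\qquad x\in\HR,\quad y\in x^\perp,\quad |y|<1.$$
Indeed, choose a lift $a+ib$ such that $(a+ib)\cdot(a+ib)$ is real and
non-positive. Then $a\cdot b=0$, $a\cdot a\leq b\cdot b$ and
$a\cdot a+b\cdot b<0$. So $a$ is timelike, and a real multiple of
$a+ib$ is normal. A normal lift has $v\cdot v<0$, so two normal lifts
of a point differ by a real factor, which must be $1$.

The normal lift depends smoothly on the point. The map
$$\Pi:\HC\longrightarrow\HR,\qquad[x+iy]\longmapsto x$$
is the orthogonal projection. It is a submersion and commutes with
${\rm O}^+(k,1)$.

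\begin{lem}\label{projection}
Let $p\in\HC$ have normal lift $v=x+iy$.
\begin{enumerate}
\item For every $W\in T_p\HC$, we have
  $|d\Pi(W)|\leq\sqrt{1-|y|^2}\,|W|$.
\item Let $A$ be a self-adjoint endomorphism of $\R^{k,1}$ with
  $x\cdot Ax=0$, so that $iA\in\mathfrak u(k,1)$. Let $q$ be the
  orthogonal projection of $Ay$ to $x^\perp$. Then
  $|d\Pi((iA)_p)|\leq|q|$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Represent $W$ by the derivative $\dot v=\dot x+i\dot y$ of a path
of normal lifts. Put $c=\dot x\cdot y=-x\cdot\dot y$ and
$N=-\la v,v\ra=1-|y|^2$. Since $\dot y-cx\in x^\perp$, we have
$\la\dot v,\dot v\ra\geq|\dot x|^2-c^2$. The imaginary part of
$\la\dot v,v\ra$ is $-2c$. As $N\leq1$, formula \eqref{metric} gives
$$N|W|^2=\la\dot v,\dot v\ra+\frac{|\la\dot v,v\ra|^2}{N}
\geq|\dot x|^2-c^2+4c^2\geq|\dot x|^2.$$

2. For $W=(iA)_p$ we have $\dot v=iAv+(a+ib)v$ for some real $a$ and
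$b$, that is
$$\dot x=-Ay+ax-by,\qquad\dot y=Ax+ay+bx.$$
The relation $\dot x\cdot y+x\cdot\dot y=0$ gives
$b=-(y\cdot q)/(1+|y|^2)$. Since $\dot x\in x^\perp$,
$$-\dot x=q-\frac{y\cdot q}{1+|y|^2}\,y.$$
This vector is obtained from $q$ by dividing its component along $y$
by $1+|y|^2$. Hence $|\dot x|\leq|q|$.
\end{proof}

\subsection{Hyperplanes and rotations}

Let $H=\HR\cap\nu^\perp$ be a hyperplane, with $\nu\cdot\nu=1$. The
\textit{rotation of angle $\theta$ about $H$} is the element of
U($k$,1) given by
$$R_H(\theta)v=v+(e^{i\theta}-1)(\nu\cdot v)\nu.$$
It fixes $H$ pointwise and does not depend on the sign of $\nu$. For
$h\in{\rm O}^+(k,1)$ we have $hR_H(\theta)h^{-1}=R_{hH}(\theta)$.

Let $\mathcal C_\nu$ be the set of non-zero, future-pointing real
vectors $u\in\nu^\perp$ with $u\cdot u\leq0$. Equivalently,
$u\in\nu^\perp$ belongs to $\mathcal C_\nu$ if $u\cdot x<0$ for all
$x\in H$. For $u\in\mathcal C_\nu$ define
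$X_u\in\mathfrak{so}(k,1)$ by
$$X_uv=(\nu\cdot v)u-(u\cdot v)\nu.$$

\begin{lem}\label{nested}
Let $H$ and $H'$ be disjoint hyperplanes, with unit normals chosen so
that $\nu'\cdot x<0$ for $x\in H$ and $\nu\cdot x'>0$ for $x'\in H'$.
\begin{enumerate}
\item There is $u\in\mathcal C_\nu$ such that $e^{X_u}\nu=\nu'$.
\item Fix a norm on $\R^{k+1}$. If $a\in H$ and $a'\in H'$ lie in a
  given compact set, then $\|\nu'-\nu\|\leq C\,d(a,a')$, where $C$
  depends only on the compact set.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\nu'=c\nu+u'$ with $u'\in\nu^\perp$. The first sign condition
gives $u'\in\mathcal C_\nu$, so $c^2=1-u'\cdot u'\geq1$. By the
second, a point of $H'$ has the form $x\cosh s+\nu\sinh s$ with
$x\in H$ and $s>0$. Then $(u'\cdot x)\cosh s+c\sinh s=0$, so $c>0$.
Thus $c=\cosh l$ for some $l\geq0$.

1. Put $u=(l/\sinh l)\,u'$, or $u=u'$ if $l=0$. Then $X_u\nu=u$ and
$X_uu=l^2\nu$, which gives $e^{X_u}\nu=\nu'$.

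2. Put $\mu=-u'\cdot a=-\nu'\cdot a=\sinh d(a,H')\leq\sinh d(a,a')$.
Then $u'=\mu a+u_0$ with $u_0\in a^\perp$ and $|u_0|\leq\mu$. Also
$c^2-1\leq\mu^2$, so $c-1\leq\mu$. The claim follows from
$\nu'-\nu=(c-1)\nu+\mu a+u_0$, since the unit tangent vectors over a
compact set are bounded.
\end{proof}

\section{The embedding theorem\label{secembed}}

\subsection{Notation, definitions\label{defs}}

\begin{defi}
A \textit{lamination} $\lambda$ of $\HR$ is a family of pairwise
disjoint hyperplanes, called \textit{leaves}, whose union is closed
and nowhere dense. We also write $\lambda$ for this union. The
components of $\HR\setminus\lambda$ are the \textit{plaques}. A
\textit{potential} is a bounded real function on the set of plaques.
\end{defi}

There are countably many plaques. Each is convex, and its boundary is
a union of leaves. These leaves bound pairwise disjoint half-spaces,
so they form a locally finite family.

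Let $f$ be a potential and $x,y\in\HR\setminus\lambda$. If the segment
$[x,y]$ enters a plaque $P$ through the leaf $H$ and exits through the
leaf $H'$, put
$$C_P=R_H(f(P))\,R_{H'}(-f(P)).$$
The first factor is omitted if $x\in P$, and the second if $y\in P$.
Define
\begin{equation}\label{cocycle}
B_f(x,y)=\prod_PC_P,
\end{equation}
where the plaques meeting $[x,y]$ are taken in order from $x$ to $y$.
Grouping the factors by plaques is a device from Bonahon's
construction of pleated surfaces \cite{Bon}.

By Lemma \ref{nested}, $\|C_P-\Id\|$ is at most a constant times the
length of $P\cap[x,y]$, and the constant depends only on $x$ and $y$.
These lengths are summable. Hence the finite subproducts of
\eqref{cocycle} converge, uniformly in $f$, and $B_f(x,y)$ is well
defined. It also follows that $B_f(x,y)$ is continuous under pointwise
convergence of $f$.

Suppose that $f$ has finite support. The boundary leaves of the
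plaques in the support form a locally finite family $\lambda_f$.
Extended by $0$, the potential is constant on each component of
$\HR\setminus\lambda_f$. If $[x,y]$ crosses the leaves $H_1,\dots,H_m$
of $\lambda_f$ in this order, and $f_0,\dots,f_m$ are the successive
values of $f$, then
\begin{equation}\label{finite}
B_f(x,y)=R_{H_1}(f_1-f_0)\cdots R_{H_m}(f_m-f_{m-1}).
\end{equation}
The same formula holds for any $f$ when $H_1,\dots,H_m$ are the only
leaves of $\lambda$ crossed by $[x,y]$. The graph dual to $\lambda_f$
is a tree, so \eqref{finite} implies
$$B_f(x,y)B_f(y,z)=B_f(x,z).$$
By continuity this identity holds for every potential.

Fix $o\in\HR\setminus\lambda$. For $x\notin\lambda$, and for an
isometry $\gamma$ preserving $\lambda$ and $f$, put
$$\Phi_f(x)=B_f(o,x)\,x,\qquad\rho_f(\gamma)=B_f(o,\gamma o)\,\gamma.$$
Since $B_f(\gamma x,\gamma y)=\gamma B_f(x,y)\gamma^{-1}$, the map
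$\rho_f$ is a homomorphism and
$\Phi_f\circ\gamma=\rho_f(\gamma)\circ\Phi_f$.

If $f$ has finite support, \eqref{finite} shows that $\Phi_f(x)$ and
$\Phi_f(y)$ are joined by a broken geodesic of length $d(x,y)$. So
$\Phi_f$ is 1-Lipschitz, and by continuity this is true for all $f$.
Thus $\Phi_f$ extends to an equivariant 1-Lipschitz map on $\HR$. This
is the upper bound in \eqref{bilip}.

\subsection{Spinal $\R$-surfaces}

Fix a hyperplane $H$ with unit normal $\nu$, and write $R=R_H$. Put
$\sigma(p)=\nu\cdot\Pi(p)$ and
$$S=\{\sigma=0\}=\Pi^{-1}(H),\qquad S^+=\{\sigma\geq0\},\qquad
S^-=\{\sigma\leq0\}.$$
Then $S$ is a smooth real hypersurface of $\HC$ containing $H$. For
$k=2$ it is a spinal $\R$-surface in the sense of \cite{Wi2}. For
$u\in\mathcal C_\nu$ and $\beta\in\R$, put
$$Y_{u,\beta}=R(\beta)X_uR(-\beta)\in\mathfrak u(k,1).$$
The lower bound in \eqref{bilip} rests on the following statement.

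\begin{prop}\label{crucial}
Let $0\leq\alpha<\pi/4$ and $K=1/\sqrt{\cos2\alpha}$. Let
$u_0,\dots,u_m\in\mathcal C_\nu$ and
$\beta_0,\dots,\beta_m\in[-\alpha,\alpha]$, and put
$$h=e^{X_{u_0}}\cdots e^{X_{u_m}},\qquad
G=e^{Y_{u_0,\beta_0}}\cdots e^{Y_{u_m,\beta_m}}.$$
Then $GS^+\subset S^+$, and there is a $K$-Lipschitz map
$\Psi:\HC\to\HR$ which equals $\Pi$ on $S^-$ and $h\,\Pi\,G^{-1}$ on
$GS^+$.
\end{prop}

We first deduce Theorem \ref{embedding}, and prove the proposition in
section \ref{proofcrucial}.

\subsection{Proof of Theorem \ref{embedding}}

\begin{proof}[Proof of part 1]
By continuity we may assume that $f$ has finite support and that
$x,y\notin\lambda$. We have
$d(\Phi_f(x),\Phi_f(y))=d(x,B_f(x,y)y)$. Use the notation of
\eqref{finite}. If $m=0$ there is nothing to prove, so let $m\geq1$.

Let $H_0$ be the hyperplane through $x$ orthogonal to the shortest
segment from $x$ to $H_1$. Let $H_{m+1}$ be the hyperplane through $y$
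orthogonal to the shortest segment from $y$ to $H_m$. The hyperplanes
$H_0,\dots,H_{m+1}$ are disjoint, and $H_j$ separates $H_{j-1}$ from
$H_{j+1}$ for $1\leq j\leq m$. So they have unit normals $\nu_j$ such
that each consecutive pair satisfies the hypothesis of Lemma
\ref{nested}.

Take $H=H_0$, $\nu=\nu_0$ and $h_0=\Id$. Given $h_j$ with
$h_j\nu=\nu_j$, apply Lemma \ref{nested} to $\nu$ and
$h_j^{-1}\nu_{j+1}$. It gives $u_j\in\mathcal C_\nu$ such that
$h_{j+1}=h_je^{X_{u_j}}$ maps $\nu$ to $\nu_{j+1}$. Define $h=h_{m+1}$,
$G$ and $\Psi$ by Proposition \ref{crucial}, with $\beta_j=f_j$. Since
$R_{H_j}=h_jRh_j^{-1}$,
\begin{align*}
R_{H_0}(f_0)\,B_f(x,y)\,R_{H_{m+1}}(-f_m)
&=\prod_{j=0}^mR_{H_j}(f_j)R_{H_{j+1}}(-f_j)\\
&=\prod_{j=0}^mh_j\,e^{Y_{u_j,f_j}}\,h_{j+1}^{-1}=Gh^{-1}.
\end{align*}
Rotations about $H_0$ fix $x$, and rotations about $H_{m+1}$ fix $y$.
Therefore $d(x,B_f(x,y)y)=d(x,Gh^{-1}y)$. Both $x$ and $h^{-1}y$ lie
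in $H\subset S$, so $\Psi(x)=x$ and $\Psi(Gh^{-1}y)=y$. We conclude
that
$$d(x,y)\leq K\,d(x,Gh^{-1}y)=K\,d(\Phi_f(x),\Phi_f(y)).$$
\end{proof}

\begin{proof}[Proof of part 2]
For $0\leq t<1$, part 1 applies to $tf$. Hence the orbit map
$\gamma\mapsto\rho_{tf}(\gamma)o=\Phi_{tf}(\gamma o)$ is proper. As
$\Gamma$ is torsion-free, $\rho_{tf}$ is discrete and faithful.
Moreover $\rho_{tf}(\gamma)\to\rho_f(\gamma)$ as $t\to1$, for each
$\gamma$.

We recall the classical argument which passes to the limit. By the
Zassenhaus lemma \cite[Chapter VIII]{Rag}, PU($k$,1) has an open
neighbourhood $\mathcal U$ of the identity such that every discrete
subgroup generated by elements of $\mathcal U$ is nilpotent. Choose
loxodromic elements $\gamma_1,\gamma_2\in\Gamma$ with no common fixed
point at infinity. If $\rho_f$ is not both discrete and faithful,
there is $\gamma\neq1$ such that $\rho_f$ maps $\gamma$,
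$\gamma_1\gamma\gamma_1^{-1}$ and $\gamma_2\gamma\gamma_2^{-1}$ into
$\mathcal U$. The same holds for $\rho_{tf}$ with $t$ close to $1$.
These three elements therefore generate a nilpotent, hence elementary,
subgroup of $\Gamma$. They have infinite order, so they have the same
fixed set at infinity, consisting of one or two points. This set is
preserved by $\gamma_1$ and $\gamma_2$, and so consists of common
fixed points of $\gamma_1$ and $\gamma_2$. This is a contradiction.
\end{proof}

\begin{coro}\label{geomfin}
In part 2 of Theorem \ref{embedding}, suppose that
$|f|\leq\alpha<\pi/4$. Then
$$\sqrt{\cos2\alpha}\;\ell(\gamma)\leq\ell(\rho_f(\gamma))
\leq\ell(\gamma)\qquad\text{for all }\gamma\in\Gamma,$$
and $\rho_f(\gamma)$ is parabolic if and only if $\gamma$ is. The
limit sets of $\Gamma$ and $\rho_f(\Gamma)$ are equivariantly
homeomorphic. If $\Gamma$ is geometrically finite, or convex
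cocompact, then so is $\rho_f(\Gamma)$.
\end{coro}

\begin{proof}
Apply \eqref{bilip} to $o$ and $\gamma^mo$, divide by $m$ and let
$m\to\infty$. This gives the inequalities. The statement about
parabolics follows, since neither group has non-trivial elliptic
elements.

By the Morse lemma, $\Phi_f$ extends to an equivariant embedding
$\partial\HR\to\partial\HC$. It maps the limit set onto the limit set,
and conical limit points to conical limit points. It maps bounded
parabolic points to bounded parabolic points, because boundedness
depends only on the action on the limit set. A group is geometrically
finite when each limit point is conical or bounded parabolic, and
convex cocompact when each limit point is conical \cite{Bow}.
\end{proof}

\subsection{Proof of Proposition \ref{crucial}\label{proofcrucial}}

\begin{proof}
In the first three steps we fix $u\in\mathcal C_\nu$ and
$|\beta|\leq\alpha$, and write $X=X_u$ and $Y=Y_{u,\beta}$.

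\medskip\noindent\textbf{First step: the field $Y$ along $S$.}
We have
$$Yv=e^{-i\beta}(\nu\cdot v)u-e^{i\beta}(u\cdot v)\nu.$$
Thus $Y=\cos\beta\,X-i\sin\beta\,A$, where
$Av=(\nu\cdot v)u+(u\cdot v)\nu$ is self-adjoint.

Let $p\in S$ have normal lift $x+iy$, so that $x\in H$. Write
$u=\mu x+u^\perp$ with $u^\perp\in x^\perp$. Then $\mu>0$,
$|u^\perp|\leq\mu$ and $u^\perp\cdot\nu=0$. By equivariance of $\Pi$,
$$d\Pi(X_p)=Xx=\mu\nu.$$
Next, $x\cdot Ax=0$, and the projection of $Ay$ to $x^\perp$ is
$q=(\nu\cdot y)u^\perp+(u^\perp\cdot y)\nu$. Since $u^\perp$ and $\nu$
are orthogonal,
$$|q|^2=(\nu\cdot y)^2|u^\perp|^2+(u^\perp\cdot y)^2
\leq|u^\perp|^2|y|^2\leq\mu^2|y|^2.$$
Part 2 of Lemma \ref{projection} now gives
\begin{equation}\label{speed}
d\Pi(Y_p)=\mu\cos\beta\;\nu+E,\qquad|E|\leq\mu\,|y|\,|\sin\beta|.
\end{equation}
In particular
$d\sigma(Y_p)\geq\mu(\cos\beta-|y||\sin\beta|)>0$.

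\medskip\noindent\textbf{Second step: the region swept out by $S$.}
Along an orbit of the flow $e^{tY}$, the function $\sigma$ has
positive derivative at each of its zeros. So it has at most one zero,
and it is negative before that zero and positive after it. The map
$$\R\times S\longrightarrow\HC,\qquad(t,p)\longmapsto e^{tY}p$$
is therefore injective. By transversality it is a diffeomorphism onto
an open set $\Omega$. The same observation shows that
$e^YS^+\subset\{\sigma>0\}$, and that the image of $[0,1]\times S$ is
the closed set $\Omega_0=S^+\cap e^YS^-$. Thus $\HC$ is the union of
the three closed sets $S^-$, $\Omega_0$ and $e^YS^+$, and
\begin{equation}\label{pieces}
S^-\cap\Omega_0=S,\qquad\Omega_0\cap e^YS^+=e^YS,\qquad
S^-\cap e^YS^+=\emptyset.
\end{equation}
Define a smooth map $F:\Omega\to\HR$ by
$$F(e^{tY}p)=e^{tX}\Pi(p)\qquad(t\in\R,\ p\in S).$$

\medskip\noindent\textbf{Third step: $\|dF\|\leq K$.}
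Both flows consist of isometries, so it is enough to check this at a
point $p=[x+iy]$ of $S$. Write a tangent vector at $p$ as
$W=W_0+tY_p$, with $W_0\in T_pS$. Put $\xi=d\Pi(W_0)$ and $b=t\mu$.
The vector $\xi$ is tangent to $H$, hence orthogonal to $\nu$. So
$$dF(W)=\xi+b\nu,\qquad|dF(W)|^2=|\xi|^2+b^2.$$
Put
$$s=|y|,\qquad a=\sqrt{|\xi|^2+b^2\cos^2\beta},\qquad
c=|b\sin\beta|\leq a.$$
Part 1 of Lemma \ref{projection} and \eqref{speed} give
$$\sqrt{1-s^2}\,|W|\geq|d\Pi(W)|=|\xi+b\cos\beta\,\nu+tE|
\geq a-sc\geq0.$$
From the identity $(a-sc)^2=(1-s^2)(a^2-c^2)+(sa-c)^2$ we obtain
$$|W|^2\geq a^2-c^2=|\xi|^2+b^2\cos2\beta
\geq\cos2\alpha\;|dF(W)|^2.$$

\medskip\noindent\textbf{Fourth step: gluing.}
We argue by induction on the number of factors. For the empty product
take $\Psi=\Pi$, which is 1-Lipschitz by Lemma \ref{projection}.

Otherwise write $h=e^Xh'$ and $G=e^YG'$, with $X=X_{u_0}$ and
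$Y=Y_{u_0,\beta_0}$. Let $\Psi'$ be the map associated with $h'$ and
$G'$. We have $GS^+\subset e^YS^+\subset S^+$. Put
$$\Psi=\begin{cases}
\Pi&\text{on }S^-,\\
F&\text{on }\Omega_0,\\
e^X\,\Psi'\,e^{-Y}&\text{on }e^YS^+.
\end{cases}$$
Since $\Psi'=\Pi$ on $S$, the definitions agree on the overlaps
\eqref{pieces}. The map $\Psi$ has the required values on $S^-$ and on
$GS^+$. On each of the three closed pieces it is the restriction of a
locally $K$-Lipschitz map defined on an open set. Hence
$$\limsup_{p'\to p}\frac{d(\Psi(p),\Psi(p'))}{d(p,p')}\leq K$$
at every $p\in\HC$. Applying this along geodesic segments shows that
$\Psi$ is $K$-Lipschitz.
\end{proof}

\section{The discreteness theorem\label{secdiscrete}}

\subsection{Bending along a triangulation\label{bendT}}

In this section and the next, $k=2$. As in \cite{Wi2}, we choose
coordinates in which $v\cdot w=v_1w_3+v_2w_2+v_3w_1$. For $z\in\C$ we
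denote simply by $z$ the boundary point with lift
$(-|z|^2,\sqrt2z,1)$, and by $\infty$ the one with lift $(1,0,0)$.
Then $\partial\HdR=\R\cup\{\infty\}$, and we view $\HdR$ as the upper
half-plane. For $a,b\in\C$ and $z\in\C^*$, consider the elements of
U(2,1)
$$U(a)=\begin{bmatrix}1&-\sqrt2\,\bar a&-|a|^2\\0&1&\sqrt2\,a\\0&0&1
\end{bmatrix},\qquad
L(b)=\begin{bmatrix}1&0&0\\-\sqrt2\,b&1&0\\-|b|^2&\sqrt2\,\bar b&1
\end{bmatrix},$$
and $D(z)={\rm diag}(|z|,\,z/|z|,\,1/|z|)$. For real parameters they
preserve $\HdR$, and act on its boundary by $x\mapsto x+a$,
$x\mapsto x/(bx+1)$ and $x\mapsto zx$ respectively. The map $D$ is a
homomorphism, and $D(e^{i\theta})$ is the rotation of angle $\theta$
about the geodesic $(0,\infty)$. Finally,
\begin{equation}\label{conj}
D(z)U(a)D(z)^{-1}=U(za),\qquad D(z)L(b)D(z)^{-1}=L(b/\bar z).
\end{equation}

We recall the construction of shear coordinates (see \cite{FG}). Given
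$\td$, one develops the lift of $T$ to the universal cover into
$\HdR$, preserving orientation. Two triangles adjacent along a lift of
$e$ are placed so as to be equivalent under PSL(2,$\R$) to
$(\infty,-1,0)$ and $(\infty,0,\td(e))$. The triangles obtained have
disjoint interiors and convex union. The holonomy $\rho_{\td,0}$ is
discrete, faithful and geometrically finite, and only peripheral
elements can have parabolic image. The closure of the union of the
edges is an invariant lamination $\lambda_\td$. The open triangles are
plaques of $\lambda_\td$; there are other plaques if $\td$ is not
balanced at some puncture.

Fix a base triangle $\Delta_0$ of this development, and let $\theta$
be a system of angles. Suppose that the path from $\Delta_0$ to
$\Delta$ in the dual tree crosses the edges $H_1,\dots,H_m$, with
angles $\theta_1,\dots,\theta_m$. Put
$B(\Delta)=R_{H_1}(\theta_1)\cdots R_{H_m}(\theta_m)$. The
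\textit{bent triangles} are the triangles $B(\Delta)\Delta$. They are
permuted by the representation
$$\rho_{\td,\theta}(\gamma)=B(\gamma\Delta_0)\,\rho_{\td,0}(\gamma).$$
Changing $\Delta_0$ conjugates this representation.

\begin{rem}\label{invariant}
An ordered pair of adjacent bent triangles is equivalent under PU(2,1)
to $(\infty,-1,0)$ and $(\infty,0,z)$. Here $z$ has modulus $\td(e)$,
and its argument is the value of $\theta$ on the dual edge from the
first triangle to the second. Only the identity of PU(2,1) fixes
$\infty$, $-1$ and $0$, so the four vertices determine $z$. This is
the invariant ${\tt Z}$ of \cite{Wi2}. For bipartite $T$, the bending
decoration of \cite{Wi2} is the collection of these numbers, read from
white to black. A regular decoration of angle $\theta_0$ thus
corresponds to $\delta f$, with $f=-\theta_0/2$ on white faces and
$f=\theta_0/2$ on black faces.
\end{rem}

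\subsection{Explicit form of the holonomy}

Let $c$ be a closed path in $T^*$ without backtracking. Suppose that
it crosses the edge $e_1$ into the face $\Delta_1$, then $e_2$ into
$\Delta_2$, and so on up to $\Delta_m$, which it leaves through $e_1$.
We say that $c$ \textit{turns left} at $\Delta_j$ if the corner of
$\Delta_j$ which it cuts off lies on its left, and \textit{turns
right} otherwise. Let $\theta_j$ be the angle at the $j$-th crossing,
and put
$$z_j=\td(e_j)e^{i\theta_j},\qquad w_j=z_1\cdots z_j.$$
The next formula is the usual one for shear coordinates \cite{FG},
with rotations inserted. It is a holomorphic version of the formula in
\cite{Wi2}.

\begin{prop}\label{holonomy}
Put $N_j=U(1)$ and $N'_j=U(w_j)$ if $c$ turns left at $\Delta_j$. Put
$N_j=L(1)$ and $N_j'=L(1/\bar w_j)$ if it turns right. Then
$\rho_{\td,\theta}(c)$ is conjugate to
\begin{equation}\label{hol}
D(z_1)N_1\cdots D(z_m)N_m=N'_1\cdots N'_m\,D(w_m).
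\end{equation}
\end{prop}

\begin{proof}
Normalise so that the lift of $c$ starts in $\Delta_0=(\infty,-1,0)$
and first crosses $(0,\infty)$. The maps $U(1)$ and $L(1)$ both take
$\Delta_0$ to the triangle with vertices $0,1,\infty$. They take the
side $(0,\infty)$ to $(1,\infty)$ and to $(0,1)$ respectively. Put
$h_0=\Id$ and $h_j=h_{j-1}D(\td(e_j))N_j$. By induction, $h_j$ takes
$\Delta_0$ to the $j$-th triangle entered by the lift, and takes
$(0,\infty)$ to the side $H_{j+1}$ through which the lift leaves it.
Hence $\rho_{\td,0}(c)=h_m$ and
$R_{H_j}(\theta_j)=h_{j-1}D(e^{i\theta_j})h_{j-1}^{-1}$. The product
defining $\rho_{\td,\theta}(c)$ telescopes to the left side of
\eqref{hol}. The equality follows from \eqref{conj}.
\end{proof}

\subsection{Proof of Theorem \ref{discrete}}

\begin{proof}[Proof of parts 1 and 2]
A suitably oriented loop around a puncture turns left at every face.
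Its image is therefore conjugate to the upper triangular matrix
$U(w_1)\cdots U(w_m)D(w_m)$. As $\theta=\delta f$, the argument of
$w_j$ is $f(\Delta_j)-f(\Delta_m)$. In particular $w_m$ is positive,
and it equals $1$ exactly when $\td$ is balanced at the puncture.

If $w_m\neq1$, the matrix has eigenvalues $w_m$, $1$ and $1/w_m$, and
is loxodromic. If $w_m=1$, it is unipotent, with $(2,3)$ entry
$\sqrt2\sum w_j$. Since $\omega<\pi$, the $w_j$ lie in an open
half-plane bounded by a line through $0$. So this entry is non-zero,
which proves part 1.

The matrix fixes $\infty$. Thus every vertex of a bent triangle is
fixed by a parabolic or loxodromic element of the image of $\rho$. Let
$V$ be an invariant proper totally geodesic subspace. These fixed
points are limits of orbits of points of $V$, so they lie in
$\partial V$. Now $V$ is a point, a geodesic, a complex line or a real
plane. The only such subspace whose boundary contains the vertices of
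a real ideal triangle is the real plane of that triangle. So all bent
triangles lie in one real plane, and the numbers $z$ of Remark
\ref{invariant} are real. As $\omega<\pi$, it follows that $f$ is
constant.
\end{proof}

\begin{proof}[Proof of parts 3 and 4]
Adding a constant to $f$ does not change $\delta f$, so we may assume
that $|f|\leq\omega/2$. Lift $f$ to the triangles of $\lambda_\td$,
and give it the value $0$ on the other plaques. This potential is
invariant under $\Gamma=\rho_{\td,0}(\pi_1(\Sigma))$. Only finitely
many leaves separate two triangles. Taking $o$ in $\Delta_0$, formula
\eqref{finite} therefore gives
$\rho_{\td,\delta f}=\rho_f\circ\rho_{\td,0}$. Part 3 follows from
Theorem \ref{embedding}, and part 4 from Corollary \ref{geomfin} with
$\alpha=\omega/2$.
\end{proof}

\section{The optimality theorem\label{secoptimal}}

\subsection{A family of elliptic elements}

Fix $\varphi,\psi\in\R/2\pi\Z$. For $s,t>0$ consider a matrix
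\begin{equation}\label{model}
M=U(a)L(b)D(te^{i\varphi}),\qquad\text{where }
p:=\bar ab=se^{i\psi}.
\end{equation}
Its determinant is $e^{i\varphi}$. The diagonal entries of $U(a)L(b)$
are $1+2p+|p|^2$, $1+2\bar p$ and $1$, so
\begin{equation}\label{trace}
\tr M=t\,(1+2p+|p|^2)+e^{i\varphi}(1+2\bar p)+1/t.
\end{equation}

\begin{lem}\label{elliptic}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\varphi\neq0,\pi$;
\item[(ii)] $\varphi=\pi$ and $\sin\psi\neq0$;
\item[(iii)] $\varphi=0$ and $\cos\psi<0$.
\end{enumerate}
If $s>0$ is small enough and $t=1/|1+p|$, then $M$ is regular
elliptic.
\end{lem}

\begin{proof}
Take $\varphi\in[0,2\pi[$. Write $1+p=re^{i\eta}$, where $r\to1$ and
$\eta\to0$ as $s\to0$. With $t=1/r$, formula \eqref{trace} becomes
$$\tr M=2r+2i\sin\eta+e^{i\varphi}(2re^{-i\eta}-1)
=e^{i\eta}+2\kappa\,e^{i(\varphi-\eta)/2},$$
where
$$\kappa=2r\cos\frac{\varphi-\eta}2-\cos\frac{\varphi+\eta}2\in\R.$$
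By \eqref{charpoly}, the characteristic polynomial of $M$ is
$$\bigl(\zeta-e^{i\eta}\bigr)
\bigl(\zeta^2-2\kappa\,e^{i(\varphi-\eta)/2}\zeta
+e^{i(\varphi-\eta)}\bigr).$$

In cases (i) and (ii), $\kappa$ tends to $\cos(\varphi/2)\in\,]-1,1[$.
In case (iii), $\kappa=(2r-1)\cos(\eta/2)$, and $r<1$ for small $s$.
So $|\kappa|<1$ for small $s$ in all cases. The quadratic factor then
has two distinct roots of modulus $1$.

One of these roots equals $e^{i\eta}$ if and only if the number
$$\kappa-\cos\frac{\varphi-3\eta}2
=2\,(r-\cos\eta)\cos\frac{\varphi-\eta}2$$
vanishes. We have $r(r-\cos\eta)=s\cos\psi+s^2$, which is non-zero for
small $s>0$. If $\varphi\neq\pi$, the last cosine has a non-zero
limit. In case (ii) it equals $\sin(\eta/2)$, which is non-zero
because $r\sin\eta=s\sin\psi$.
\end{proof}

\subsection{Mixed cycles}

By a \textit{cycle} we mean an embedded closed path in $T^*$. It is a
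homotopically non-trivial simple closed curve on $\Sigma$. For an
oriented path $c$, we write $\theta(c)$ for the sum of the angles
along $c$.

\begin{defi}
A cycle is \textit{mixed} if it turns left at some vertex and right at
another.
\end{defi}

The next proposition holds for every triangulation.

\begin{prop}\label{mixed}
Let $c$ be a mixed cycle such that $\rho_{\td,\theta}(c)$ is
non-elliptic for every $\td$. Then $\theta(c)=0$. Moreover
$\cos\theta(c')\geq0$ for every arc $c'$ of $c$ joining two vertices
at which $c$ turns in opposite directions.
\end{prop}

\begin{proof}
Choose a left turn and a right turn of $c$. Number the faces so that
they occur at $\Delta_l$ and $\Delta_m$ respectively. Put
$\varphi=\theta(c)$ and $\psi=\theta_{l+1}+\dots+\theta_m$.

The edges $e_1,\dots,e_m$ are distinct, so we can prescribe the moduli
$|w_j|$ freely by choosing $\td$. Fix $|w_m|=t$ and $|w_l|=st$. Let
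$|w_j|\to0$ at the other left turns, and $|w_j|\to\infty$ at the other
right turns. The matrix \eqref{hol} converges to
\begin{equation}\label{limit}
U(w_l)\,L(1/\bar w_m)\,D(w_m).
\end{equation}
This has the form \eqref{model}, with
$p=\bar w_l/\bar w_m=se^{i\psi}$. Regular elliptic matrices form an
open set, so \eqref{limit} is not regular elliptic for any $s$ and
$t$. By Lemma \ref{elliptic}, either $\varphi=0$ and $\cos\psi\geq0$,
or $\varphi=\pi$ and $\sin\psi=0$. This holds for every choice of the
two turns. When $\varphi=0$ the complementary arc has angle $-\psi$,
and we are done.

Suppose that $\varphi=\pi$, and keep one of the numberings above. Then
$w_m<0$. The ratio $w_j/w_{j'}$ is real whenever the turns at
$\Delta_j$ and $\Delta_{j'}$ are opposite. Hence all the $w_j$ are
real. The matrix \eqref{hol} equals $N'_1\cdots N'_{m-1}D(w_m)L(1)$,
and so is conjugate to
$$L(1)N'_1\cdots N'_{m-1}\,D(w_m).$$
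All these factors preserve $\HdR$, and we regard them as elements of
PGL(2,$\R$). Choose $|w_1|,\dots,|w_{m-1}|$ so that
$N'_1,\dots,N'_{m-1}$ are close to the identity. Then
$L(1)N'_1\cdots N'_{m-1}$ is represented by a $2\times2$ matrix close
to $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$. Its
diagonal entries $a_1$ and $a_2$ are positive. Its product with
${\rm diag}(w_m,1)$ has trace $a_1w_m+a_2$, which vanishes for
$|w_m|=a_2/a_1$. For this choice the product acts on $\HdR$ as an
involution, and has a fixed point. This contradicts the hypothesis.
\end{proof}

We now show that there are enough mixed cycles. We use the following
observation repeatedly. If two paths enter a vertex by the same edge
and leave by different edges, they turn in opposite directions there.
The same is true if they enter by different edges and leave by the
same edge.

Assume the hypotheses of Theorem \ref{optimal}. If $T^*$ has two
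vertices, they are joined by three edges and $\Sigma$ is the
1-punctured torus. A cycle which is not mixed is a loop around a
puncture. Here that loop has length $6$, so all three cycles are
mixed. If $T^*$ has more than two vertices, it has no loops or
multiple edges. It is then 3-connected, because vertex and edge
connectivity agree for trivalent graphs.

\begin{lem}\label{pairs}
Under the hypotheses of Theorem \ref{optimal}, any two distinct
vertices $\Delta$ and $\Delta'$ of $T^*$ lie on a cycle which turns in
opposite directions at $\Delta$ and $\Delta'$.
\end{lem}

\begin{proof}
We may assume that $T^*$ has more than two vertices. By Menger's
theorem there are three paths $P_1$, $P_2$, $P_3$ from $\Delta$ to
$\Delta'$ with disjoint interiors. At most one of them is a single
edge, and $T^*\setminus\{\Delta,\Delta'\}$ is connected. After
renumbering, there is therefore a path $Q$ from an interior vertex of
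$P_1$ to an interior vertex of $P_2$, which otherwise avoids the three
paths. Let $P'$ follow $P_1$, then $Q$, then $P_2$.

The cycles $P_1P_3^{-1}$ and $P'P_3^{-1}$ make the same turn at
$\Delta$ and different turns at $\Delta'$. One of them is as required.
\end{proof}

\begin{lem}\label{exact}
Under the hypotheses of Theorem \ref{optimal}, condition (b) implies
that $\theta(c)=0$ for every cycle $c$.
\end{lem}

\begin{proof}
Proposition \ref{mixed} covers mixed cycles. So we may assume that
$T^*$ has more than two vertices and that $c=(v_1,\dots,v_m)$ always
turns left.

\medskip\noindent\textbf{First step: cycles of length $m\geq4$.}
In the connected graph $T^*\setminus\{v_1,v_3\}$, take a shortest path
$Q$ from $v_2$ to $\{v_4,\dots,v_m\}$. Let $v_j$ be its endpoint. The
path $(v_j,\dots,v_m,v_1,v_2)$ followed by $Q$ is a cycle which turns
left at $v_1$ and right at $v_2$. The path $(v_2,v_3,\dots,v_j)$
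followed by $Q^{-1}$ is a cycle which turns left at $v_3$ and right at
$v_j$. Both are mixed and their sum is $c$, so $\theta(c)=0$.

\medskip\noindent\textbf{Second step: cycles of length $3$.}
Suppose that $m=3$ and $\theta(c)\neq0$. The graph
$T^*\setminus\{v_3\}$ is 2-connected, so it contains a cycle $c'$
through the edge $v_1v_2$. Replacing this edge by $v_1v_3v_2$ gives a
cycle of length at least $4$. Hence $\theta(c')=\pm\theta(c)\neq0$,
and $c'$ has length $3$. Write $c'=(v_1,v_2,v_4)$. The pair
$\{v_3,v_4\}$ would separate $v_1$ and $v_2$ from any fifth vertex. So
$T^*$ is the complete graph on four vertices.

\medskip\noindent\textbf{Third step: the tetrahedron.}
Any two of the four 3-cycles differ, up to orientation, by a 4-cycle.
So $\theta$ is non-zero on all four, and none of them is mixed. Orient
them so that they turn left. A path which always turns left is
determined by one oriented edge. Hence any two of these cycles, say
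$c'$ and $c''$, run through their common edge in opposite directions.
Their sum is a 4-cycle, which turns right at the ends of the common
edge and left at the other two vertices. Its turns thus alternate.

We have $\theta(c')+\theta(c'')=0$ for all six pairs, so $\theta$
takes the value $\pi$ on each 3-cycle. Every edge lies on one of the
alternating 4-cycles. By Proposition \ref{mixed}, every angle
therefore has a representative in $[-\pi/2,\pi/2]$. The sums of these
representatives along the four 3-cycles are equal to $\pm\pi$, and
they add up to $0$. So two of them equal $\pi$. Along the
corresponding alternating 4-cycle the sum is $2\pi$, and all four
angles are $\pi/2$.

Number this 4-cycle so that its first turn is to the left, and take
$\td(e_3)=\td(e_1)$ and $\td(e_4)=\td(e_2)$. By Proposition
\ref{holonomy}, its image is conjugate to the square of
$$D(z_1)U(1)D(z_2)L(1)=U(w_1)L(1/\bar w_2)D(w_2).$$
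This has the form \eqref{model} with $\varphi=\pi$ and $\psi=\pi/2$.
By Lemma \ref{elliptic} it is elliptic for suitable $\td(e_1)$ and
$\td(e_2)$. This contradicts (b).
\end{proof}

\subsection{Proof of Theorem \ref{optimal}}

\begin{proof}
Condition (c) implies (a) by Theorem \ref{discrete}. Condition (a)
implies (b) because $\pi_1(\Sigma)$ is torsion-free.

Assume (b). By Lemma \ref{exact}, $\theta=\delta f$ for a function $f$
with values in $\R/2\pi\Z$. By Lemma \ref{pairs} and Proposition
\ref{mixed},
$$\cos\bigl(f(\Delta')-f(\Delta)\bigr)\geq0
\qquad\text{for all faces }\Delta,\Delta'.$$
Normalise $f$ to vanish on one face. It then lifts to a real function
with values in $[-\pi/2,\pi/2]$. The differences of its values lie in
$[-\pi,\pi]$ and have non-negative cosine. So $\osc f\leq\pi/2$, which
is (c).

For the last assertion, let $\theta=\delta f$ with
$\omega=\osc f<\pi/2$. Choose two distinct faces on which the values
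of $f$ differ by $\omega$, and let $c$ be a cycle given by Lemma
\ref{pairs}. Let $\td$ degenerate as in the proof of Proposition
\ref{mixed}, with $t=1$. Here $\varphi=0$ and $\psi=\pm\omega$. By
\eqref{trace}, the limit \eqref{limit} has determinant $1$ and trace
$3+4s\cos\omega+s^2$. By \eqref{charpoly}, its eigenvalues are $1$ and
$e^{\pm\ell_\omega(s)}$, where $\ell_\omega(s)>0$ and
$$4\sinh^2\frac{\ell_\omega(s)}2=4s\cos\omega+s^2.$$
The spectral radius is continuous, so
$\ell(\rho_{\td,\delta f}(c))$ tends to $\ell_\omega(s)$. For the same
shears, $\ell(\rho_{\td,0}(c))$ tends to $\ell_0(s)$. Finally,
$\ell_\omega(s)/\ell_0(s)\to\sqrt{\cos\omega}$ as $s\to0$.
\end{proof}

\section{Remarks and comments\label{remarks}}

\subsection{Copies of Teichm\"uller space}

The shear coordinates which are balanced at every puncture parametrise
the Teichm\"uller space $\mathcal T(\Sigma)$, of dimension $6g-6+2n$.

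\begin{coro}\label{teich}
For every ideal triangulation $T$, the map
$$\mathcal T(\Sigma)\times\mathcal P_T\longrightarrow
{\rm Hom}(\pi_1(\Sigma),{\rm PU}(2,1))/{\rm PU}(2,1),\qquad
(\td,f)\longmapsto[\rho_{\td,\delta f}]$$
is continuous and injective. Its image consists of classes of discrete
and faithful representations with unipotent boundary holonomy. For $f$
in the interior of $\mathcal P_T$, these are geometrically finite and
their limit sets are Jordan curves.
\end{coro}

\begin{proof}
Continuity is clear from the definition. The vertices of the bent
triangles are the unique fixed points of the images of peripheral
elements. So the conjugacy class determines the numbers $z$ of Remark
\ref{invariant}. These determine $\td$, and $f$ up to a constant. The
other statements follow from Theorem \ref{discrete} and Corollary
\ref{geomfin}.
\end{proof}

\subsection{Closed surfaces and higher dimensions}

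Let $M$ be a closed hyperbolic manifold of dimension $k\geq2$, cut
into pieces by disjoint embedded closed totally geodesic
hypersurfaces. Give each piece a number in $[-\pi/4,\pi/4]$, and bend
along each hypersurface by the difference of the adjacent numbers. By
Theorem \ref{embedding}, the resulting representation of $\pi_1(M)$ in
PU($k$,1) is discrete and faithful. The case of two pieces, together
with Corollary \ref{geomfin}, reads as follows.

\begin{coro}
Bending $M$ in $\HC$ along a connected separating totally geodesic
hypersurface, by an angle $\theta$, gives a discrete and faithful
representation if $|\theta|\leq\pi/2$. The representation is convex
cocompact if $|\theta|<\pi/2$.
\end{coro}

For separating curves on surfaces, this replaces the sufficiently
small angle in the discreteness statement of
\cite[Theorem 4.7]{Apa} by a bound independent of the curve and of the
metric. Theorem \ref{embedding} also applies to any maximal geodesic
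lamination on a closed surface of genus $g$, with one number for each
of its $4g-4$ complementary triangles.

\subsection{On the hypotheses\label{hypotheses}}

The edges of $T$ dual to an edge cut of $T^*$ form the boundary modulo
$2$ of a union of faces. If $T$ has no loops or multiple edges, such a
boundary has at least three edges. So $T^*$ is 3-edge-connected
whenever $T$ is simplicial.

More generally, every $\Sigma$ has a triangulation with
3-edge-connected dual graph. Ideal triangulations are dual to
trivalent ribbon graphs. The graph with two vertices joined by three
edges gives the cases $(g,n)=(0,3)$ and $(1,1)$. Subdividing two
distinct edges and joining the two new vertices preserves
3-edge-connectedness. If the new edge is attached along one boundary
component, $(g,n)$ becomes $(g,n+1)$. If it joins two boundary
components, $(g,n)$ becomes $(g+1,n-1)$. All topological types are
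reached in this way.

For other triangulations, Theorem \ref{discrete} and the necessary
conditions of Proposition \ref{mixed} remain valid, but we have not
proved the equivalence in Theorem \ref{optimal}. That theorem concerns
the angles which work for all $\td$, balanced or not. For a fixed
$\td$, larger angles may give discrete and faithful representations,
as in \cite{PW}. For regular bendings of the 1-punctured torus, the
maximality of the interval goes back to \cite{Wi1}. Finally, when
$\osc f=\pi/2$ we have proved discreteness and faithfulness, but we
make no claim about geometric finiteness.

\begin{thebibliography}{BPW}

\bibitem[Apa]{Apa} B. Apanasov, Bending deformations of complex
  hyperbolic surfaces, \textit{J. Reine Angew. Math.} 492 (1997),
  75--91; arXiv:math/9608210.

\bibitem[BPW]{BPW} S. Ballas, J. Paupert and P. Will, Rank 1
  deformations of non-cocompact hyperbolic lattices, preprint (2017).

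\bibitem[Bon]{Bon} F. Bonahon, Shearing hyperbolic surfaces, bending
  pleated surfaces and Thurston's symplectic form, \textit{Ann. Fac.
  Sci. Toulouse Math.} (6) 5 (1996), 233--297.

\bibitem[Bow]{Bow} B. H. Bowditch, Geometrical finiteness with
  variable negative curvature, \textit{Duke Math. J.} 77 (1995),
  229--274.

\bibitem[BCY]{BCY} M. Bridgeman, R. Canary and A. Yarmola, An improved
  bound for Sullivan's convex hull theorem, arXiv:1407.3838.

\bibitem[FG]{FG} V. V. Fock and A. B. Goncharov, Dual Teichm\"uller
  and lamination spaces, in \textit{Handbook of Teichm\"uller theory,
  Vol. I}, European Mathematical Society, 2007.

\bibitem[Go]{Go} W. M. Goldman, \textit{Complex hyperbolic geometry},
  Oxford University Press, 1999.

\bibitem[JM]{JM} D. Johnson and J. J. Millson, Deformation spaces
  associated to compact hyperbolic manifolds, in \textit{Discrete
  groups in geometry and analysis}, Birkh\"auser, 1987.

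\bibitem[PP]{PP} J. R. Parker and I. D. Platis, Open sets of maximal
  dimension in complex hyperbolic quasi-Fuchsian space, \textit{J.
  Differential Geom.} 73 (2006), 319--350.

\bibitem[PW]{PW} J. R. Parker and P. Will, A complex hyperbolic Riley
  slice, \textit{Geom. Topol.} 21 (2017); arXiv:1510.01505.

\bibitem[Pla]{Pla} I. D. Platis, Quakebend deformations in complex
  hyperbolic quasi-Fuchsian space, \textit{Geom. Topol.} 12 (2008),
  431--459.

\bibitem[Rag]{Rag} M. S. Raghunathan, \textit{Discrete subgroups of
  Lie groups}, Springer, 1972.

\bibitem[Wi1]{Wi1} P. Will, The punctured torus and Lagrangian
  triangle groups in PU(2,1), \textit{J. Reine Angew. Math.} 602
  (2007), 95--121.

\bibitem[Wi2]{Wi2} P. Will, Bending Fuchsian representations of
  fundamental groups of cusped surfaces in PU(2,1), \textit{J.
  Differential Geom.} 90 (2012), 473--520; arXiv:1101.0925.

\end{thebibliography}

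\end{document}
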